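\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{dfn}{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\mathrm{Res}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\size}{\mathrm{size}}
\newcommand{\qed}{\hfill$\blacksquare$}
\newcommand{\pf}{\noindent{\bf Proof:} }

\begin{document}

\title{Computing Dimension Deterministically in Time\\ Quasi-Polynomial in the Volume, in Any Characteristic}
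\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and Main Results}
We give a deterministic algorithm for the dimension of an algebraic set whose running time is quasi-polynomial in the volume of the Newton polytope. The bound counts bit operations, holds over $\Q$ and over every finite field, and has no separate factor exponential in the number of variables. It rests on two further results: an explicit linear section that behaves like a generic one for every sparse system, and a structure theorem for supports of small volume.

Let $\K$ be $\Q$ or a finite field, the latter given as $\F_p[\vartheta]$ modulo an irreducible polynomial. Let $F=(f_1,\ldots,f_m)$ with $f_i\in\K[x_1,\ldots,x_n]$ and $n\geq 2$, and let $Z_F$ be the zero set of $F$ over the algebraic closure of $\K$. We write $\size(F)\geq n$ for the number of bits needed to describe $\K$, the coefficients, and the exponent vectors. Let $A$ consist of the origin $e_0:=\bO$, the standard basis vectors $e_1,\ldots,e_n$, and all exponent vectors of $F$. Let $Q$ be the convex hull of $A$ and $V$ its volume, normalized so that a unimodular simplex has volume $1$. We exclude linear systems, so $V\geq 2$.

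Rojas \cite{rojas} showed that, over $\C$, one can compute $\dim Z_F$ deterministically with $\cO(n^{2.312}11^nkV^{7.376})$ arithmetic operations, where $k$ is the number of terms of $F$. This is exponential in $n$ however small $V$ is. Our main result removes the factor $11^n$ in the Turing model.

\begin{thm}\label{thm:main}
Let $k_2$ be the number of distinct monomials of degree at least $2$ in $F$, and put
\[ \rho:=\min\{n,\ k_2,\ \lceil 88\log_2V\rceil\}. \]
There is a deterministic algorithm which computes $\dim Z_F$ within
\[ \size(F)^{\cO(1)}\,n^{\cO(\rho)}\,V^{\cO(\log(\rho+1))} \]
bit operations. In particular $\size(F)^{\cO(1)}V^{\cO(\log n)}$ bit operations suffice, and so do $\size(F)^{\cO(1)}V^{\cO(\log V)}$. All implied constants are absolute.
\end{thm}

Apart from the polynomial factor, the cost is thus $2^{o(n)}$ whenever $\log V=o(n/\log n)$. It is $n^{\cO(\log n)}$ when $V$ is polynomial in $n$, and it is polynomial in $n$ and $V$ when $k_2$ is bounded. The bound one would most like is $(\size(F)V)^{\cO(1)}$ bit operations for all inputs. We do not reach it: a logarithm remains in the exponent.

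The algorithm slices $Z_F$ by linear spaces depending on a few indeterminates. An {\bf $A$-set} over an algebraically closed field $K$ is the zero set in $\Aff^n_K$ of polynomials whose exponent vectors lie in $A$. We set $\dim\emptyset=-\infty$.

\begin{dfn}
Let $0\leq j\leq r\leq n$, and let $\Lambda$ be given by $j$ affine-linear equations in $x$ with coefficients in $\Z[t_1,\ldots,t_g]$. We call $\Lambda$ an {\bf $(r,j)$-cut} if, for every algebraically closed $K$ and every $A$-set $Z$ over $K$ with $\dim Z\leq r$,
\[ \dim(Z\cap\Lambda)\leq r-j, \quad\text{with equality if and only if}\quad \dim Z=r. \]
The intersection is taken over the algebraic closure of $K(t_1,\ldots,t_g)$. The {\bf cost} of $\Lambda$ is $\prod_i(1+(n+1)Vd_i)$, where $d_i$ is the largest degree in $t_i$ of a coefficient.
\end{dfn}

\begin{thm}\label{thm:cut}
For each $0\leq r\leq n$ there is an $(r,r)$-cut of cost $n^{\cO(\rho)}V^{\cO(\log(\rho+1))}$. It depends only on $n,r,V,\rho$, and can be written down in time polynomial in $n$ and its cost.
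\end{thm}

The role of $\log V$ is explained by our last result. It says that, on the torus, a sparse system becomes linear once the values of $\cO(\log V)$ Laurent monomials are fixed.

\begin{thm}\label{thm:rank}
Let $A\subset\N^n$ be any finite set containing $e_0,\ldots,e_n$, with convex hull of normalized volume $V$. Then there is a linear subspace $\Gamma\subseteq\R^n$ with $\dim\Gamma\leq 88\log_2V$ such that $A\subseteq\{e_0,\ldots,e_n\}+\Gamma$.
\end{thm}

This is sharp up to the constant: for $A=\{\bO\}\cup\{e_i,2e_i\}_i$ one has $V=2^n$, and $\Gamma$ must be $\R^n$. The three theorems are proved in section \ref{sec:proofs}, except for two lemmas on resultants which are proved in the appendix.

\subsection{Related Results}
With randomization, bounds polynomial in $n$ and $V$ are known; see \cite{lecerf,hjs}. The difficulty is to find generic linear sections deterministically. With unit-cost arithmetic over $\C$ one can produce generic numbers by repeated squaring. This device of Koiran \cite{koiran} is the one used in \cite{rojas}. Such numbers have exponentially many digits, and finite fields contain nothing like them. Rojas indicates that a bit bound similar to his arithmetic bound holds. His later version \cite{four} replaces $11^n$ by a power of the size of a resultant matrix, whose general estimate is again exponential in $n$.

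For equations of degree $D$ in characteristic $0$, Chistov \cite{chistov} computes the dimension deterministically in time polynomial in $D^n$ and the input size. For dense systems theorem \ref{thm:main} gives $D^{\cO(n\log n)}$, so over $\Q$ the earlier bounds remain better there. Our gain is in the sparse range, where $D^n$ and $11^n$ dwarf $V$. In a different direction, Andrews, Garg and Schost \cite{ags} recently placed the problem in the counting hierarchy.

Explicit sections for {\bf arbitrary} varieties of degree $V$ were studied by Guo \cite{guo} and by Andrews and Garg \cite{ag}. The latter give a family of $(nV+1)^r$ subspaces of codimension $r$, one of which meets any such variety properly. Guo shows that at least $\binom{V+r}{r}$ subspaces are necessary. So theorem \ref{thm:cut} has to use more than a degree bound.

Our problem also contains identity testing. For affine-linear forms $l_{ij}$, the sum $\sum_{i\leq c}\prod_{j\leq d}l_{ij}(x)$ vanishes identically exactly when the system
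\[ y_{ij}=l_{ij}(x), \qquad \sum_{i\leq c}\prod_{j\leq d}y_{ij}=0 \]
has dimension equal to the number of $x$-variables. Here $k_2\leq c$ and $V\leq d^c$. So for fixed $c$ theorem \ref{thm:main} recovers the polynomial-time test of Kayal and Saxena \cite{ks}. On the other hand, the B\'ezout number of this system is $d$ for every $c$. Replacing $V$ by a mixed volume in theorem \ref{thm:main} would therefore give a quasi-polynomial identity test for all depth-three circuits.

Several of our ingredients come from earlier work.
\begin{itemize}
\item Lemma \ref{lem:test} uses the generalized characteristic polynomial of Canny \cite{canny}, in the toric form of \cite{rojas}. Lemma \ref{lem:res} uses the polyhedral homotopy of Huber and Sturmfels \cite{hs}, made symbolic in \cite{jmsw}.
\item Lemma \ref{lem:design} is a multi-parameter form of the rank condensers of Gabizon and Raz \cite{gr}. Saxena and Seshadhri \cite{ss} used such condensers to reduce the number of variables in depth-three identities.
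\item The averaging over characters in lemma \ref{lem:fibre} is an elementary form of the Mellin transform of Gabber and Loeser \cite{gl}.
\item Proposition \ref{prop:short} exploits the large codimension of the exceptional set in Bertini's theorem (cf.\ Poonen and Slavov \cite{ps}). To bound the degree of that set we use the characteristic cycle \cite{beilinson,saito}, in the spirit of Sawin \cite{sawin}, and the method of Wan and Zhang \cite{wz} for Betti numbers.
\item Theorem \ref{thm:rank} is related to the Cayley decompositions of Haase, Nill and Payne \cite{hnp}. These are governed by the Ehrhart degree, which can be as large as $V-1$.
\end{itemize}

\subsection{A Sparse Example}
Let $s=\lfloor\log_2n\rfloor$, and take about $n/2$ equations with arbitrary coefficients in the monomials
\[ 1,\qquad x_i,\ \ x_1x_i\ \ (i\leq n),\qquad x_i^2\ \ (i\leq s),\qquad x_1x_2\cdots x_n. \]
The monomials $1,x_i,x_1x_i$ span a polytope of volume $n+1$. By B\'ezout's inequality each further square at most doubles the volume, and the last monomial multiplies it by at most $n$. So $V\leq n^3$.

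Here $D=n$, and a nonempty zero set has dimension at least about $n/2$. The bounds of \cite{rojas} and \cite{chistov}, and slicing as in \cite{ag}, are therefore all exponential in $n$. Theorem \ref{thm:main} gives $\size(F)^{\cO(1)}n^{\cO(\log n)}$. In theorem \ref{thm:rank} one may take for $\Gamma$ the span of $e_1,\ldots,e_s$ and $(1,\ldots,1)$: after fixing $x_1,\ldots,x_s$ and $x_1\cdots x_n$, the equations are linear.

\section{Proofs of Our Results: Theorems \ref{thm:main}, \ref{thm:rank}, and \ref{thm:cut}}
\label{sec:proofs}
Throughout, $K$ is an algebraically closed field, $[n]:=\{1,\ldots,n\}$, and $x_0$ is the homogenizing coordinate, equal to $1$ on $\Aff^n$. The letter $C$ denotes a sufficiently large absolute constant.

The degree of an algebraic set is the sum of the degrees of all its irreducible components. We use B\'ezout's inequality \cite{heintz}: degree does not increase under linear sections or linear projections, and intersecting with a hypersurface of degree $e$ multiplies it by at most $e$.

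Let $X_A\subseteq\Pro^{|A|-1}$ be the closure of the image of $x\mapsto(x^a)_{a\in A}$, with coordinates $z_a$. It has degree $V$, and its chart $z_\bO\neq 0$ is $\Aff^n$. Polynomials supported in $A$ are linear forms on $X_A$, so every $A$-set has degree at most $V$. Since $X_A$ lies in no hyperplane, $|A|\leq V+n$. Finally, $\res_A$ is the {\bf toric resultant} of $n+1$ polynomials supported in $A$ (see the appendix).

\subsection{The Proof of Theorem \ref{thm:main}}
Let $\eta$ be an indeterminate and put $g^{(c)}:=\sum_{i=1}^m\eta^{c(i-1)}f_i$ for $0\leq c\leq(m-1)V$. The algorithm is the following.
\begin{itemize}
\item[{\bf Step 0}] Compute $V$ (lemma \ref{lem:res}) and $\rho$. Set $r:=n$ and let $G$ be the empty list.
\item[{\bf Step 1}] Write down the $(r,r)$-cut $\Lambda$ of theorem \ref{thm:cut}. Let $P:=Z_G\cap\Lambda$.
\item[{\bf Step 2}] For each $c$, decide by lemma \ref{lem:test} whether $g^{(c)}$ vanishes at some point of $P$.
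\item[{\bf Step 3}] If it does for every $c$, output $r$ and stop. Otherwise append to $G$ one $g^{(c)}$ having no zero on $P$.
\item[{\bf Step 4}] If $r=0$, report that $Z_F$ is empty and stop. Otherwise decrease $r$ by $1$ and return to Step 1.
\end{itemize}

We claim that at Step 1 the list $G$ has $n-r$ members, $Z_F\subseteq Z_G$, and $\dim Z_G\leq r$. This is clear for $r=n$. If it holds, then $P$ is a finite $A$-set defined by exactly $n$ equations, and $|P|\leq V$.

Suppose every $g^{(c)}$ has a zero on $P$. Then some point of $P$ is a zero of $m$ of them, hence of $F$ by Vandermonde's determinant. So $Z_F\cap\Lambda\neq\emptyset$, and $\dim Z_F=r$ because $\Lambda$ is a cut. In the other case, the zero set of the enlarged list misses $\Lambda$, so its dimension is less than $r$. This proves the claim and the correctness of the algorithm.

Each test in Step 2 needs one value of $\res_A$. Its arguments have coefficients which are polynomials in the indeterminates of $\Lambda$ and in a bounded number of others, the latter with degrees $(\size(F)V)^{\cO(1)}$. Over $\Q$ we clear denominators. Over a finite field we lift the coefficients to $\Z[\vartheta]$ and reduce the result at the end. Since $\res_A$ has total degree $(n+1)V$, the value is an integer polynomial which can be interpolated from a grid of
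\[ \mathrm{cost}(\Lambda)\cdot(\size(F)V)^{\cO(1)} \]
integer points. We evaluate at each of them by lemma \ref{lem:res}. This gives the first bound of the theorem. The second follows because $n^{\cO(\log V)}=V^{\cO(\log n)}$ and $\rho\leq n$.

For the third bound, note that $k_2<V$. Also every $a\in A$ has total degree $|a|\leq V$, since for $|a|\geq 2$ the simplex on $a,e_1,\ldots,e_n$ has volume $|a|-1$ and does not overlap the standard simplex. So at most $V^2$ variables occur in nonlinear monomials. Gaussian elimination removes the others, changing the dimension by a known amount and not increasing $V$. We may then assume $n\leq V^2$. \qed

\medskip
Here are the two lemmas we used. Fix a numbering $a\mapsto\langle a\rangle$ of $A$ by $1,\ldots,|A|$. Call $\omega:A\to\N$ {\bf generic} if each lower facet of the convex hull of the points $(a,\omega_a)$ contains exactly $n+1$ of these points.

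\begin{lemma}\label{lem:res}
One can compute $V$ and a generic $\omega:A\to\{0,\ldots,V\}$ deterministically within $(nV)^{\cO(1)}$ bit operations. For integer polynomials $u_0,\ldots,u_n$ supported in $A$, one can compute $\res_A(u_0,\ldots,u_n)$ deterministically in time polynomial in $n$, $V$, and their bit size.
\end{lemma}

\begin{lemma}\label{lem:test}
Let $G_1,\ldots,G_n,g$ be supported in $A$, with coefficients in any field, and suppose the zero set $P\subset\Aff^n$ of $G_1,\ldots,G_n$ is finite. With new indeterminates $\beta,s,\zeta,\lambda,\mu,\eps$ and a generic $\omega$, put
\[ G_i^*:=\sum_{a\in A}\beta^{i\langle a\rangle}s^{\omega_a}x^a,\qquad u:=\sum_{a\in A}\zeta^{\langle a\rangle}x^a+\lambda+\mu g. \]
Then $\res_A(u,G_1+\eps G_1^*,\ldots,G_n+\eps G_n^*)\neq 0$. Take its lowest coefficient in $\eps$, and then the highest coefficient of this in $\mu$. The result involves $\lambda$ if and only if $g$ vanishes at a point of $P$.
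\end{lemma}

\subsection{The Proof of Theorem \ref{thm:rank}}
Regard the elements of $A$ as the columns of a matrix $E$. A {\bf stack of size $s$} consists of $s$ columns $B\subseteq A$ and pairwise disjoint sets $R_1,\ldots,R_{44}$ of $s$ rows each, such that all $44$ square submatrices $M_k:=E[R_k,B]$ are nonsingular.

\medskip\noindent{\bf A stack has size at most $\log_2V$.}
Let $s\geq 1$, $R:=\bigcup_kR_k$, and $M:=E[R,B]$. By the Cauchy--Binet formula and Minkowski's determinant inequality, the maximal minors of $M$ satisfy
\[ \sum_J\det(M[J])^2=\det\Big(\sum_kM_k^TM_k\Big)\geq\Big(\sum_k|\det M_k|^{2/s}\Big)^s\geq 44^s. \]
Give each row $i\in R$, independently and uniformly, a color in $[s]$ and a bit $b_i\in\{0,1\}$. Let $M'$ be the $s\times s$ matrix whose $h$th row is the sum of the rows of color $h$ with $b_i=1$. Then
\[ \det M'=\sum_J\pm\det(M[J])\prod_{i\in J}b_i, \]
where $J$ ranges over the sets with one row of each color.

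For fixed colors, the Fourier coefficient of this function of the bits at such a $J$ is $\pm 2^{-s}\det M[J]$. A given $s$-set has one row of each color with probability $s!/s^s\geq e^{-s}$. By Parseval's identity the mean of $(\det M')^2$ is at least $(11/e)^s\geq 4^s$. Fix a choice with $|\det M'|\geq 2^s$.

Call a row selected if it lies in $R$ and has $b_i=1$. Consider the equations $x_i=1$ for $i$ not selected, $x_i=x_{i'}$ for selected $i,i'$ of the same color, and $x^a=1$ for $a\in B$. They define an $A$-set with exactly $|\det M'|$ points in $(\C^*)^n$. Hence $2^s\leq V$.

\medskip\noindent{\bf Reduction to small supports.}
Take a stack of maximal size $s\geq 0$. Let $\Gamma_0$ be the span of $B$ and the $e_i$ with $i\in R$, so that $\dim\Gamma_0\leq 45\log_2V$. For $a\in A$ and $k\leq 44$, let $a^{(k)}$ be $a$ minus the unique combination of the columns $B$ which agrees with $a$ on $R_k$.

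Suppose each $a^{(k)}$ had at least $44$ nonzero entries outside $R$. We could then choose distinct rows $i_k\notin R$ with $a^{(k)}_{i_k}\neq 0$. By the Schur complement formula, adding $a$ to $B$ and $i_k$ to $R_k$ would give a larger stack. So every $a\in A$ is congruent modulo $\Gamma_0$ to a linear combination of at most $43$ of the $e_i$.

\medskip\noindent{\bf Halving the volume.}
For a rational subspace $\Gamma$, let $V(\Gamma)\geq 1$ be the normalized volume of the image $\bar Q$ of $Q$ in $\R^n/\Gamma$, with respect to the image of $\Z^n$. For normalized volumes, the section--projection inequality of Rogers and Shephard \cite{rs} reads
\[ V(\Gamma')\cdot\vol\big(\bar Q\cap(\Gamma'/\Gamma)\big)\leq V(\Gamma)\qquad(\Gamma\subseteq\Gamma'). \]
Since $\Gamma_0$ is spanned by elements of $A$, this gives $V(\Gamma_0)\leq V$.

Start from $\Gamma=\Gamma_0$, and suppose some $a\in A$ is congruent modulo $\Gamma$ to none of $e_0,\ldots,e_n$. Let $\Gamma'$ be spanned by $\Gamma$ and the at most $43$ vectors $e_i$ attached to $a$, and put $h:=\dim\Gamma'/\Gamma$. Then $\bar Q\cap(\Gamma'/\Gamma)$ contains an $h$-dimensional lattice polytope with at least $h+2$ lattice points: the origin, $h$ independent images of vectors $e_i$, and the image of $a$. Such a polytope has volume at least $2$, so $V(\Gamma')\leq V(\Gamma)/2$. Replace $\Gamma$ by $\Gamma'$ and repeat. The process stops after at most $\log_2V$ rounds, with $\dim\Gamma\leq(45+43)\log_2V$. \qed

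\subsection{The Proof of Theorem \ref{thm:cut}}
We use one long cut followed by a few short ones.

\begin{prop}\label{prop:long}
For $4\rho+2<r\leq n$ there is an explicit $(r,r-4\rho-2)$-cut of cost $n^{\cO(\rho)}V^{\cO(1)}$.
\end{prop}

\begin{prop}\label{prop:short}
For $1\leq r\leq n$ and $j:=\max\{1,\lfloor(r-2)/4\rfloor\}$ there is an explicit $(r,j)$-cut of cost $n^{\cO(r)}V^{\cO(1)}$.
\end{prop}

A linear section of an $A$-set is an $A$-set. So an $(r,j)$-cut and an $(r-j,j')$-cut in disjoint indeterminates together form an $(r,j+j')$-cut, and the costs multiply. Proposition \ref{prop:long} reduces us to $r\leq 4\rho+2$. We then apply proposition \ref{prop:short} until $r=0$. Since $j\geq r/9$, this takes $\cO(\log(\rho+1))$ steps, and the successive values of $r$ sum to $\cO(\rho)$. \qed

\medskip
Both propositions rely on two tools. The first says that a variety of large codimension is cheap to avoid. For an indeterminate $t$, write $\gamma_{b,N}(t):=(t,t^b,\ldots,t^{b^{N-1}})$.

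\begin{lemma}\label{lem:avoid}
Let $B\subset\Aff^N_K$ be closed, and suppose each irreducible component has codimension at least $\kappa\geq 1$ and degree at most $\delta$. If $b\geq N\delta^{1/\kappa}+1$ is an integer, then $\gamma_{b,N}(t)\notin B$.
\end{lemma}
\pf We may assume $B$ irreducible, of dimension $d$. Put $k:=b-1$. By Chardin's bound \cite{chardin}, the polynomials of degree at most $k$ restrict to a space of dimension at most $\delta\binom{k+d}{d}$ on $B$. But
\[ \binom{k+N}{N}\geq\Big(1+\frac kN\Big)^\kappa\binom{k+d}{d}>\delta\binom{k+d}{d}. \]
So a nonzero polynomial of degree less than $b$ vanishes on $B$. Its monomials become distinct powers of $t$ at $\gamma_{b,N}(t)$. \qed

\medskip
The second tool is a weak Lefschetz theorem which tolerates some failure of transversality. We use \'etale cohomology with coefficients in $\F_\ell$ or $\overline{\Q}_\ell$, where $\ell$ is invertible in $K$, and the perverse $t$-structure of \cite{bbd}. For a linear subspace $i:\Lambda\hookrightarrow\Pro^N$ of codimension $j\geq 1$ there is a {\bf Gysin morphism} $i^*\cF(-j)[-2j]\to i^!\cF$, functorial in the complex $\cF$. It induces maps
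\begin{equation}\label{eq:gysin}
H^k(\Lambda,\cF)(-j)\longrightarrow H^{k+2j}_\Lambda(\Pro^N,\cF)\longrightarrow H^{k+2j}(\Pro^N,\cF).
\end{equation}

\begin{lemma}\label{lem:lef}
Let $\cF$ be perverse, with $i^*\cF\in{}^pD^{\leq -c}$ for some $0\leq c\leq j$. (The value $c=0$ is always allowed.) Suppose the Gysin morphism is an isomorphism outside a closed set of dimension at most $\sigma$, where $\sigma\geq 0$. Then the composite (\ref{eq:gysin}) is an isomorphism for $k>\sigma+1-c$.
\end{lemma}
\pf The complement of $\Lambda$ is a union of $j$ affine open sets. By Artin's vanishing theorem \cite[4.1]{bbd}, its cohomology with coefficients in $\cF$ vanishes in degrees $\geq j$, and $i^!\cF\in{}^pD^{\leq j}$. So the second map in (\ref{eq:gysin}) is an isomorphism when $k+2j>j$, which holds in our range.

The cone of the Gysin morphism lies in ${}^pD^{\leq 2j-c}$ and has support of dimension at most $\sigma$. Its cohomology therefore vanishes in degrees above $2j-c+\sigma$. So the first map is an isomorphism when $k+2j-1>2j-c+\sigma$. \qed

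\subsection{The Proof of Proposition \ref{prop:long}}
Put $j:=r-4\rho-2$ and $M:=4\rho+1$. Choose a prime $p_0$ with $n<p_0\leq 2n$. For $0\leq i\leq n$ let $w_i\in\{0,\ldots,p_0-1\}^M$ be the reduction of $(i,i^2,\ldots,i^M)$ modulo $p_0$. By Vandermonde's determinant, any $M+1$ of the $w_i$ are affinely independent. For an indeterminate $\theta$ and $y\in\Gm^M$, define $\Lambda_y\subseteq\Pro^n$ by
\[ \sum_{i=0}^n\theta^{ik}\,y^{w_i}\,x_i=0\qquad(0\leq k<j). \]
Our cut is $\Lambda_y$ with $y=\gamma_{b,M}(t)$ and $b=\lceil n^CV^{1/\rho}\rceil$. Its indeterminates are $\theta$ and $t$, and its cost is $n^{\cO(\rho)}V^{\cO(1)}$. From now on we enlarge $K$ so that it contains $\theta$.

We first show that $\Lambda_y$ meets any given linear space almost properly, unless $y$ lies in a set of large codimension.

\begin{lemma}\label{lem:design}
Let $\Phi\subseteq\Pro^n_K$ be a linear subspace. The set of $y\in\Gm^M$ for which
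\begin{equation}\label{eq:almost}
\dim(\Phi\cap\Lambda_y)\leq\max\{\dim\Phi-j,\ 2\rho\}
\end{equation}
fails has codimension greater than $2\rho$.
\end{lemma}
\pf It suffices to prove (\ref{eq:almost}) when $K(y)$ has transcendence degree at least $M-2\rho$ over $K$. Choose a valuation of $K(y)$, trivial on $K$, which takes rationally independent values on a transcendence basis chosen among the $y_k$. The vectors $w\in\Z^M$ for which $y^w$ has valuation $0$ form a lattice of rank at most $2\rho$.

Group the indices $0,\ldots,n$ by the valuation of $y^{w_i}$. Keep one index from each group and delete the rest. Suppose $2\rho+1$ indices were deleted. Together with the kept indices of their groups they would give at most $M+1$ points $w_i$, and so $2\rho+1$ independent differences in that lattice. Hence at most $2\rho$ indices are deleted.

Put $j':=\min\{j,\dim\Phi+1-2\rho\}$. If $j'\leq 0$ there is nothing to prove. Otherwise the affine cone over $\Phi$ contains a $j'$-dimensional subspace, defined over $K$, on which the deleted coordinates vanish. Let the columns of the matrix $B$ be a basis of it. By Cauchy--Binet, the determinant of the first $j'$ equations of $\Lambda_y$ on this subspace is
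\[ \sum_{|J|=j'}\det(\theta^{ik})_{i\in J,\,k<j'}\cdot\det B[J]\cdot\prod_{i\in J}y^{w_i}. \]
The first factor is never zero. So the nonzero terms correspond to the bases of the row matroid of $B$. The nonzero rows have distinct weights, so exactly one term has least valuation, and the determinant is nonzero. Thus $\dim(\Phi\cap\Lambda_y)\leq\dim\Phi-j'$. \qed

\medskip
Next we pass from linear spaces to the fibres of a monomial map on a linear space. A {\bf flat} of a linear subspace $L\subseteq\Pro^N$ is the intersection of $L$ with any set of coordinate hyperplanes, possibly none.

\begin{lemma}\label{lem:fibre}
Let $L\subseteq\Pro^N$ be linear, and let $U$ be its intersection with the torus $\Gm^N$. Let $\phi:\Gm^N\to T$ be a homomorphism to a torus of dimension at most $\rho$, and let $Y:=U\cap\phi^{-1}(\tau)$ for some $\tau\in T$. Let $\Lambda$ be defined by $j$ linear equations, and suppose $\dim(\Phi\cap\Lambda)\leq\max\{\dim\Phi-j,2\rho\}$ for every flat $\Phi$ of $L$.

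If $\dim Y-j>3\rho+1$, then $\dim(Y\cap\Lambda)=\dim Y-j$. Otherwise $\dim(Y\cap\Lambda)\leq 3\rho+1$.
\end{lemma}
\pf We may assume $Y\neq\emptyset$, so that $d:=\dim L\leq\dim Y+\rho$. If $d-j\leq 2\rho$, then $\dim(L\cap\Lambda)\leq 2\rho$ and we are done. So assume $d-j>2\rho$. Then $L\cap\Lambda$ has codimension $j$ in $L$.

The data are defined over a finitely generated $\Z$-algebra, and all the dimensions in the statement are constant on a dense open subset of its spectrum. So we may assume that the data are defined over a finite field $\F_q$. We let $q$ grow through extensions over which all components of $Y$ and $Y\cap\Lambda$ are defined.

For a character $\chi$ of $T(\F_q)$, let $\mathcal L$ be the rank one Kummer sheaf on $U$ with trace function $\chi\circ\phi$. Let $\cF$ be the extension by zero of $\mathcal L[d]$ to $L$. It is perverse, and its restriction to $L\cap\Lambda$ lies in ${}^pD^{\leq -j}$. Let $\Sigma$ be the union of those $\Phi\cap\Lambda$ whose dimension exceeds $\dim\Phi-j$. By hypothesis $\dim\Sigma\leq 2\rho$.

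Let $x\in(L\cap\Lambda)\setminus\Sigma$, and let $\Phi$ be the smallest flat through $x$. Then $\Phi$ is transversal to $\Lambda$. In a standard affine chart containing $x$ we can therefore write $L=(L\cap\Lambda)\times\Aff^j$ with the second factor parallel to $\Phi$. The coordinates vanishing at $x$ do not depend on the second factor, and the others are invertible near $x$. So near $x$, the sheaf $\cF$ is a pullback from the first factor tensored with a lisse sheaf. By purity, the Gysin morphism is an isomorphism at $x$.

Lemma \ref{lem:lef}, with $c=j$ and $\sigma=2\rho$, now gives Frobenius-equivariant isomorphisms
\[ H^e_c(U\cap\Lambda,\mathcal L)(-j)\cong H^{e+2j}_c(U,\mathcal L)\qquad\text{for } e>e^*:=d-j+2\rho+1. \]
The Frobenius eigenvalues on $H^e_c$ have absolute value at most $q^{e/2}$ \cite{deligne}. The Betti numbers are bounded independently of $q$ and $\chi$ \cite[Thm.\ 12]{katz}. So the trace formula yields, uniformly in $\chi$,
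\[ \sum_{x\in(U\cap\Lambda)(\F_q)}\chi(\phi(x))=q^{-j}\sum_{x\in U(\F_q)}\chi(\phi(x))+\cO(q^{e^*/2}). \]
Multiplying by $\chi(\tau)^{-1}$ and averaging over $\chi$, we obtain
\[ \#(Y\cap\Lambda)(\F_q)=q^{-j}\,\#Y(\F_q)+\cO(q^{e^*/2}). \]
Since $e^*\leq(\dim Y-j)+(3\rho+1)$, both assertions follow from the Lang--Weil estimate. \qed

\medskip
We can now prove the proposition. Let $Z$ be an $A$-set with $\dim Z\leq r$. For $I\subseteq[n]$, let $Z_I$ be the part of $Z$ where exactly the coordinates in $I$ are nonzero. Only the exponents in $A_I:=A\cap\N^I$ matter on $Z_I$, and their convex hull has normalized volume at most $V$.

\medskip\noindent{\bf The fibres of $Z_I$.}
We can write each $a\in A_I$ as $e_{i(a)}+v_a$, with $i(a)\in I\cup\{0\}$, so that the $v_a$ generate a lattice of rank $\rho'\leq\rho$. If $\rho=\lceil 88\log_2V\rceil$ this is theorem \ref{thm:rank}. If $\rho$ is $n$ or $k_2$, take $v_a=a$ for the nonlinear monomials and $v_a=0$ for the others.

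Let $T$ be the torus with this character lattice, and $\phi:\Gm^I\to T$ the natural map. For $\tau\in T$, replace each equation $\sum c_ax^a$ of $Z$ by the linear form $\sum_{a\in A_I}c_a\tau^{v_a}x_{i(a)}$. These forms define a linear space $L_\tau$ in the coordinate subspace of $\Pro^n$ indexed by $I\cup\{0\}$. The fibre of $Z_I$ over $\tau$ is
\[ Y_\tau=L_\tau\cap\Gm^I\cap\phi^{-1}(\tau). \]

We also need a bound on the polytope $P_I$ spanned by $\bO$ and the $v_a$. Every minor of a matrix with columns in $A$ is at most $V$ in absolute value, being the volume of a simplex with vertices in $A$. So the maximal minors of any $\rho'$ independent vectors $v_a$ are at most $2^\rho V$, and the index of the sublattice they generate divides these minors. Choose such vectors with maximal index. Every $v_a$ then has coordinates in $[-1,1]$ with respect to them. Hence $\vol(P_I)\leq\rho!\,4^\rho V$.

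\medskip\noindent{\bf The cut is almost transversal for every $\tau$.}
Fix $I$, a set of coordinate hyperplanes, and an integer $e\geq 0$. Let $\Phi_\tau$ be the corresponding flat of $L_\tau$. Consider the set $\mathcal B$ of pairs $(\tau,y)\in T\times\Gm^M$ with
\[ \dim\Phi_\tau=e,\qquad\dim(\Phi_\tau\cap\Lambda_y)>\max\{e-j,2\rho\}. \]
By lemma \ref{lem:design}, $\dim\mathcal B\leq\rho+(M-2\rho-1)$. So the closure of its projection to $\Aff^M$ has codimension greater than $\rho$.

The set $\mathcal B$ is open in the closed set obtained by allowing $\dim\Phi_\tau\geq e$. That set is defined by minors of order at most $n+1$. Their exponents in $\tau$ lie in $(n+1)P_I$, and their degree in $y$ is at most $(n+1)Mp_0$. Apply B\'ezout's inequality on the toric variety of the corresponding product polytope. Since $\rho<n$, the closure of the projection has degree at most $n^{\cO(\rho)}V$.

By lemma \ref{lem:avoid}, $y=\gamma_{b,M}(t)$ lies in none of these projections. Thus (\ref{eq:almost}) holds for every $I$, every $\tau$ over $\overline{K(t)}$, and every flat of $L_\tau$. So lemma \ref{lem:fibre} applies to every fibre $Y_\tau$.

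\medskip\noindent{\bf Counting dimensions.}
We have $\dim Z_I=\max_e\,(e+\dim\{\tau:\dim Y_\tau=e\})$, and similarly for $Z_I\cap\Lambda_y$. The fibres with $\dim Y_\tau\leq j+3\rho+1$ contribute at most $4\rho+1<r-j$ to $\dim(Z_I\cap\Lambda_y)$. All other fibres lose exactly $j$ dimensions. Hence $\dim(Z\cap\Lambda_y)\leq r-j$, with strict inequality if $\dim Z<r$. If $\dim Z_I=r$, the maximum is attained at some $e\geq r-\rho=j+3\rho+2$, and equality follows. \qed

\subsection{The Proof of Proposition \ref{prop:short}}
For $r\leq 5$ we have $j=1$, and we use the hyperplane $\sum_{i=0}^nt^ix_i=0$. It contains no $K$-point of $\Pro^n$. So it meets properly the projective closure of each component of $Z$, and also the part of that closure at infinity. It is therefore an $(r,1)$-cut.

Now let $r\geq 6$, so that $r\geq 4j+2$. Put $N:=2r$ and $b:=\lceil n^CV^{4/r}\rceil$, and set
\[ (u_1,\ldots,u_N):=\gamma_{b,N}(t_1),\qquad(\alpha_0,\ldots,\alpha_{N-j+1}):=(1,\gamma_{b,N-j+1}(t_2)). \]
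Let $\pi_0:=1$ and $\pi_k:=\sum_{i=1}^nu_k^{i-1}x_i$ for $k\in[N]$. Our cut is
\begin{equation}\label{eq:short}
\sum_{k=0}^{N-j+1}\alpha_k\,\pi_{k+h}=0\qquad(0\leq h<j).
\end{equation}
Its cost is $n^{\cO(r)}V^{\cO(1)}$.

Call an $A$-set a {\bf complete intersection of dimension $d$} if it is defined by $n-d$ polynomials supported in $A$ and has dimension at most $d$. It may be empty. On such a set the complex $\F_\ell[d]$ is perverse \cite[4.1]{bbd}.

\begin{lemma}\label{lem:betti}
A complete intersection $Z$ of dimension $d$ satisfies $\sum_e\dim H^e_c(Z,\F_\ell)\leq(4n)^dV$.
\end{lemma}
\pf We follow the method of \cite{wz}, which uses three standard facts.
\begin{itemize}
\item[(a)] $H^e_c(Z)=0$ for $e<d$, by Artin's theorem.
\item[(b)] For a general hyperplane $H$, the Gysin map $H^{e-2}_c(Z\cap H)\to H^e_c(Z)$ is onto for $e>d$. This is the weak Lefschetz theorem for perverse sheaves.
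\item[(c)] If the equations are lifted to a complete discrete valuation ring with residue field $K$, then $H^d_c(Z)$ injects into $H^d_c$ of the geometric generic fibre. Indeed, direct image with compact supports under an affine map is left $t$-exact over such a ring, by Gabber's theorem \cite{illusie}; see also \cite{wz}.
\end{itemize}

Let $\beta_d$ be the supremum of the sums in question, over all $K$ and $Z$. Clearly $\beta_0\leq V$ and $\beta_n=1$. Let $0<d<n$ and $c:=n-d$. In (c), choose a ring of characteristic $0$ and general lifts of all coefficients, and call the generic fibre $Z'$. By Khovanskii's formula \cite{kho}, the part of $Z'$ in $\Gm^I$ is empty if $|I|<c$, and otherwise has Euler characteristic $\pm\binom{|I|-1}{c-1}\vol(Q\cap\R^I)$. So
\[ |\chi_c(Z')|\leq\sum_i\binom ni\binom ic V=2^d\binom ndV\leq(2n)^dV. \]
By (b), the Betti numbers in degrees above $d$ sum to at most $\beta_{d-1}$, both for $Z$ and for $Z'$. With (a) and (c) this gives $\beta_d\leq(2n)^dV+2\beta_{d-1}$. The lemma follows by induction. \qed

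\medskip
We also need the following facts about a perverse $\F_\ell$-sheaf $\cF$ on $\Pro^N_K$.
\begin{itemize}
\item[(S1)] Its singular support is a closed conical subset of $T^*\Pro^N$ of pure dimension $N$ \cite{beilinson}. Its characteristic cycle is an effective integral cycle with exactly this support \cite[5.14, 5.18]{saito}. Projectivizing gives an effective cycle on a set $\cS\subset\Pro^N\times\check\Pro^N$ of pure dimension $N-1$. The points of $\cS$ are pairs $(x,\xi)$ with $\xi$ a hyperplane through $x$.
\item[(S2)] The Gysin morphism of a linear subspace $\Lambda$ is an isomorphism at $x\in\Lambda$, unless $(x,\xi)\in\cS$ for some hyperplane $\xi\supseteq\Lambda$ \cite[8.13]{saito}.
\item[(S3)] Let $\delta_k$ be the intersection number of the projectivized cycle with $k$ hyperplanes of $\Pro^N$ and $N-1-k$ hyperplanes of $\check\Pro^N$. Let $\chi_k$ be the Euler characteristic of $\cF$ on a general linear subspace of codimension $k$. Then $\delta_k=(-1)^k(\chi_k-2\chi_{k+1}+\chi_{k+2})$.
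\end{itemize}
To see (S3), note that both sides are linear in the class of the closure of the characteristic cycle in the projective completion of $T^*\Pro^N$. For the right side this follows from the pullback and index formulas \cite[7.6, 7.13]{saito}. The two sides agree for constant sheaves on linear subspaces, whose classes span the Chow group.

\medskip\noindent{\bf Reduction to complete intersections.}
Let $Z$ be an $A$-set with $\dim Z\leq r$. Put $d:=r$ if $\dim Z=r$, and $d:=r-1$ otherwise. Then $n-d$ general linear combinations of the equations of $Z$ define a complete intersection $Z'\supseteq Z$ of dimension $d$. If $\dim Z=r$, then $Z$ and $Z'$ share a component. So it suffices to show that (\ref{eq:short}) meets every component of $Z'$ in dimension exactly $d-j$. We may assume $Z'\neq\emptyset$.

\medskip\noindent{\bf The map $\pi=(\pi_1,\ldots,\pi_N):Z'\to\Aff^N$ is finite.}
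The part $Z'_\infty\subset\Pro^{n-1}$ at infinity of the closure of $Z'$ has dimension less than $r$ and degree at most $V$. Consider the pairs $(x,u)\in Z'_\infty\times\Aff^N$ at which all the forms $\sum_iu_k^{i-1}x_i$ vanish. For each $x$ there are finitely many $u$, so this set has dimension less than $r$. By B\'ezout's inequality in the Segre embedding, its degree is at most $2^{3r}n^{2r}V$. Its projection to $\Aff^N$ has codimension greater than $r$, so by lemma \ref{lem:avoid} it does not contain $\gamma_{b,N}(t_1)$. Thus $\pi_1,\ldots,\pi_N$ have no common zero on $Z'_\infty$, and $\pi$ is finite. We now enlarge $K$ so that it contains $t_1$.

\medskip\noindent{\bf The bad values of $\alpha$.}
Let $\cF$ be the extension by zero of $\pi_*\F_\ell[d]$ from $\Aff^N$ to $\Pro^N$. It is perverse. The preimage in $Z'$ of a general linear subspace is empty or again a complete intersection. So by lemma \ref{lem:betti} and (S3), $\sum_k\delta_k\leq n^{\cO(r)}V$.

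Identify hyperplanes of $\Pro^N$ with binary forms of degree $N$, through their coefficients. For a binary form $\alpha$ of degree $N-j+1$, let $\Lambda_\alpha\subset\Pro^N$ be the intersection of the hyperplanes $\alpha\alpha'$, where $\alpha'$ has degree $j-1$. It has codimension $j$, and (\ref{eq:short}) defines its preimage under $\pi$. Fix a general linear subspace $\Pi\subset\Pro^N_K$ of codimension $2j$, and put
\[ \mathcal I:=\{(x,\xi,\alpha,\alpha')\in\cS\times\Pro^{N-j+1}\times\Pro^{j-1}\ :\ x\in\Pi,\ \xi=\alpha\alpha'\}. \]
A binary form has finitely many factorizations up to scalars, so $\dim\mathcal I\leq N-1-2j$. The projection $B\subset\Pro^{N-j+1}$ of $\mathcal I$ therefore has codimension at least $j+2\geq r/4$.

The conditions defining $\mathcal I$ are linear in the Segre embedding of the four projective spaces. Hence $\deg B\leq 4^{2N}\sum_k\delta_k\leq n^{\cO(r)}V$. By lemma \ref{lem:avoid}, the $\alpha$ used in (\ref{eq:short}) is not in $B$.

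\medskip\noindent{\bf Every $\alpha\notin B$ is good.}
The conclusion we want is a constructible condition on $\alpha$, defined over $K$. So we may assume that $\alpha$ is a $K$-point. The set of $x$ with $(x,\xi)\in\cS$ for some $\xi\supseteq\Lambda_\alpha$ is closed and misses $\Pi$, so its dimension is at most $2j-1$. Write $\Lambda:=\pi^{-1}(\Lambda_\alpha)$. By (S2) and lemma \ref{lem:lef} with $c=0$, the Gysin map
\[ H^e_c(Z'\cap\Lambda)(-j)\longrightarrow H^{e+2j}_c(Z') \]
is an isomorphism for $e>d+2j$. Since $d\geq r-1>4j$, this covers all $e\geq 2(d-j)$. The target vanishes for $e>2(d-j)$, so $\dim(Z'\cap\Lambda)\leq d-j$.

Finally, let $W$ be a component of $Z'$. The composite
\[ H^{2d-2j}_c(Z'\cap\Lambda)(-j)\longrightarrow H^{2d}_c(Z')\longrightarrow H^{2d}_c(W)\neq 0 \]
is onto. By functoriality of the Gysin morphism it factors through $H^{2d-2j}_c(W\cap\Lambda)(-j)$. This group is therefore nonzero, and $\dim(W\cap\Lambda)=d-j$. \qed

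\section{Appendix: Toric Resultants and the Proofs of Lemmas \ref{lem:res} and \ref{lem:test}}
The resultant $\res_A(u_0,\ldots,u_n)$ is the Chow form of $X_A$, normalized to be irreducible over $\Z$ \cite[Ch.\ 8]{gkz}. It is homogeneous of degree $V$ in each $u_i$. We use three of its properties.
\begin{itemize}
\item[(R1)] Over any algebraically closed field, it vanishes exactly when the $u_i$ have a common zero on $X_A$. This extends from characteristic $0$ to all characteristics because the incidence scheme over $\Z$ is a vector bundle over the integral projective scheme $X_A$. Its image in the space of coefficients is thus closed and irreducible.
\item[(R2)] Let $\omega$ be generic, and let $\cT$ be the triangulation of $Q$ given by the lower facets. If $u_i=\sum_ac_{ia}t^{\omega_a}x^a$, then by \cite[Ch.\ 8, Thm.\ 3.3]{gkz}
\[ \res_A(u_0,\ldots,u_n)=\pm\,t^{W}\prod_{\Delta\in\cT}\det(c_{ia})_{a\in\Delta}^{\vol(\Delta)}+(\text{higher powers of } t), \]
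where $W:=\sum_\Delta\vol(\Delta)\sum_{a\in\Delta}\omega_a$ and simplices are identified with their vertex sets. We fix the sign of $\res_A$ so that the sign here is $+$.
\item[(R3)] Its coefficients are at most $|A|^{(n+1)V}$ in absolute value \cite{sombra}.
\end{itemize}
By (R1), if $u_1,\ldots,u_n$ have finitely many common zeros $\xi$ on $X_A$, then as a polynomial in $u$
\begin{equation}\label{eq:poisson}
\res_A(u,u_1,\ldots,u_n)=c\prod_\xi u(\xi)^{m_\xi},\qquad c\neq 0,\quad m_\xi\geq 1,\quad\sum_\xi m_\xi=V.
\end{equation}

\subsection*{The Proof of Lemma \ref{lem:res}}
{\bf The weights.} Start with $e_0,\ldots,e_n$, all of weight $0$, and insert the other points one at a time. The current triangulation has at most $V$ simplices. Give the new point $a$ the least weight $\omega_a\in\N$ for which $(a,\omega_a)$ lies on none of the hyperplanes of the current lower facets. Then $\omega_a\leq V$.

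The old points on a lower facet through $(a,\omega_a)$ lie on an old lower facet, and they cannot be all $n+1$ of its points. So the weights remain generic. Each new simplex consists of $a$ and $n$ vertices of an old one, and we find them by testing these candidates. At the end, $V$ is the sum of the volumes of the simplices.

\medskip\noindent{\bf The roots of a deformation.}
Choose a prime $p$ with $2(n+V)<p\leq 4(n+V)$, and put $c_{ia}:=1/(i+\langle a\rangle)$ for $0\leq i\leq n$. By Cauchy's determinant formula, every minor of $(c_{ia})$ is a unit of $\Z_{(p)}$. With indeterminates $t$ and $\mu$, set
\[ G_i:=\sum_ac_{ia}t^{\omega_a}x^a,\qquad H_i:=G_i+\mu\,t^{V+1}u_i. \]
Fix $0\leq h\leq n$ and consider the $n$ equations $H_0,\ldots,H_{h-1},G_{h+1},\ldots,G_n$.

Let $\Delta\in\cT$ have volume $v$, and let $a\mapsto\nu_0+\nu\cdot a$ be the affine function which agrees with $\omega$ on $\Delta$. Substitute $x=t^{-\nu}X$ and $t=s^v$, and divide by $t^{\nu_0}$. Then $G_i$ and $H_i$ become polynomials over $\Z_{(p)}[\mu,s]$, both congruent to $\sum_{a\in\Delta}c_{ia}X^a$ modulo $s$.

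At $s=0$ our $n$ equations say, on the torus, that the ratios $X^{a-a'}$ for $a,a'\in\Delta$ are prescribed units. They define a free $\Z_{(p)}$-algebra $R$ of rank $v$, with a monomial basis computable by Smith normal form. It is \'etale because $p\nmid v$. Newton's iteration lifts the tautological solution to $R[\mu][[s]]$. This gives $v$ simple roots of valuation $-\nu$.

Over all $\Delta$ we get $V$ distinct isolated roots. By B\'ezout's inequality there are no other zeros on $X_A$. So (\ref{eq:poisson}) gives
\[ \frac{\res_A(H_0,\ldots,H_h,G_{h+1},\ldots,G_n)}{\res_A(H_0,\ldots,H_{h-1},G_h,\ldots,G_n)}=\prod_{\Delta\in\cT}\mathrm{Norm}_R\Big(\frac{H_h}{G_h}\Big), \]
where the quotient is evaluated at the lifted solution. The rescaled $G_h$ is a unit there, since $\det(c_{ia})_{a\in\Delta}$ is a unit. Each norm is a series in $t$, because the roots of a given valuation form a Galois-stable set.

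\medskip\noindent{\bf Reading off the resultant.}
Multiplying over $h$, we obtain
\[ \res_A(H_0,\ldots,H_n)/\res_A(G_0,\ldots,G_n)\in\Z_{(p)}[\mu][[t]]. \]
Put $d:=(n+1)V$. The coefficient of $\mu^d$ in the numerator is $t^{(V+1)d}\res_A(u_0,\ldots,u_n)$. By (R2), the coefficient of $\mu^dt^{(V+1)d-W}$ in the quotient is therefore $\res_A(u_0,\ldots,u_n)$ divided by the known unit $\prod_\Delta\det(c_{ia})_{a\in\Delta}^{\vol(\Delta)}$.

We carry out the computation modulo $\mu^{d+1}$, $t^{(V+1)d+1}$, and a power of $p$ exceeding $2|\res_A(u_0,\ldots,u_n)|$. By (R3) a power of polynomial bit size suffices. The norms are determinants of order at most $V$, which can be computed without division. So we use polynomially many ring operations and inversions of units, on elements of polynomial size. \qed

\subsection*{The Proof of Lemma \ref{lem:test}}
Let $K$ be the algebraic closure of the field generated by the coefficients, $\beta$, and $s$. Define $G_0^*$ by the same formula as the other $G_i^*$. By (R2) and Vandermonde's determinant, $\res_A(G_0^*,\ldots,G_n^*)\neq 0$. So the common zeros of $G_1^*,\ldots,G_n^*$ on $X_A$ miss a hyperplane, and are finite in number. By semicontinuity the same holds for the $G_i+\eps G_i^*$.

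Apply (\ref{eq:poisson}) over the algebraic closure of $K((\eps))$, scaling each zero $\xi$ so that its coordinates have least valuation $0$. Let $\bar\xi\in X_A(K)$ be its reduction, and put $l(\bar\xi):=\sum_a\zeta^{\langle a\rangle}\bar\xi_a$, which is nonzero. Then the resultant is nonzero, and up to a nonzero constant its lowest coefficient in $\eps$ is
\[ \prod_\xi\big(l(\bar\xi)+\lambda\bar\xi_\bO+\mu g(\bar\xi)\big)^{m_\xi}. \]
The highest coefficient of this product in $\mu$ involves $\lambda$ exactly when some $\bar\xi$ has $\bar\xi_\bO\neq 0$ and $g(\bar\xi)=0$.

It remains to see that the $\bar\xi$ with $\bar\xi_\bO\neq 0$ are exactly the points of $P$. They clearly lie in $P$. Conversely, let $x\in P$. Every component of the zero set of the $G_i+\eps G_i^*$ in $\Aff^n\times\Aff^1$ has dimension at least $1$, and $(x,0)$ is isolated in the fibre $\eps=0$. So some curve in this zero set passes through $(x,0)$ and dominates the $\eps$-line. A branch of it is a zero $\xi$ with $\bar\xi=x$. \qed

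\end{document}
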